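\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\theoremstyle{remark}
\newtheorem{remarks}[subsection]{Remarks}

\def\la{\langle}
\def\ra{\rangle}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cZ{\mathcal{Z}}
\def\HH{\mathcal{H}}
\def\ct{\mathbf{t}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\ff{\varphi}
\def\ee{\varepsilon}
\def\vN{\mathrm{vN}}

\begin{document}
\sloppy

\title[Universality of non-commutative Brownian motions]
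{On the universality of non-commutative Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every tracial von Neumann algebra with separable predual
is contained in the algebra generated by two increments of a
generalized Brownian motion. In particular, there are generalized
Brownian motions without any random matrix model. We also show that
every tracial continuous Bernoulli shift with a continuous filtration,
for example a black noise, is a subnoise of the white noise of a single
bounded Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

Classical probability has only one Brownian motion. The central limit
theorem forgets everything about a random vector except its covariance,
and the diversity of L\'evy processes comes from their jumps. In
non-commutative probability there are many Brownian motions, among them
the fermionic one, the free one and the $q$-deformations \cite{BKS}.
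Bo\.zejko and Speicher \cite{BSp2} described the processes which arise
from a general non-commutative central limit theorem. The moments of
these \emph{generalized Brownian motions} are given by a Wick formula,
with a scalar weight for each pair partition; see also \cite{GM}.

The best understood examples suggest that such processes are very
regular objects. The $q$-Brownian motions have random matrix models
\cite{Sp1,Sni}, so that their von Neumann algebras are Connes
embeddable; see \cite{Nou} for the non-tracial case. These algebras
have strong approximation properties \cite{Avs}, and there are deep
results on their isomorphism classes \cite{GS,DY}. It is possible to
bring in a prescribed von Neumann algebra by using it as an algebra of
coefficients \cite{JU}, or as the algebra of jumps of a Poisson process
\cite{Yan}. In the first case, however, the increments are only
conditionally independent, and in the second the process is not
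Brownian.

K\"ostler and Speicher \cite{KS} asked for a structure theory of
non-commutative white noises, in the axiomatic frame of \cite{HKK}.
They distinguished the filtrations of many generalized Brownian
motions, and they raised the possibility that no general answer exists.
Our aim is to determine how much structure a non-commutative Brownian
motion can carry. We find that there is essentially no restriction,
even for a single selfadjoint process with bounded, stationary and
independent increments.

First, \emph{every} tracial von Neumann algebra with separable predual
embeds into the algebra generated by two increments of a generalized
Brownian motion (Theorem \ref{thm:algebras}). Together with the
negative solution of the Connes embedding problem \cite{JNVWY}, this
gives a generalized Brownian motion which is not a limit of random
matrices. To our knowledge, no such example was known. Second,
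\emph{every} tracial noise which satisfies a necessary continuity
condition embeds, with its filtration and its shift, into the white
noise of a Brownian motion (Theorem \ref{thm:noises}). This includes
the Poisson noise and the black noises of Tsirelson and Vershik
\cite{TV,Tsi}. We close with an explicit family of generalized Brownian
motions for which the isomorphism problem of \cite{KS} admits no
classification by countable structures.

Our main tool is the theory of operator-valued semicircular systems of
Speicher \cite{Sp2} and Shlyakhtenko \cite{Shl}. The result of
\cite{JNVWY} is needed only in Corollary \ref{cor:matrices}.

\section{Basic Definitions}

As in \cite{KS}, we treat filtrations and the processes which generate
them as separate objects, and we work with traces throughout.

\begin{notation}
All von Neumann algebras have separable predual and come with a
faithful normal tracial state, always denoted by $\ff$. Embeddings and
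automorphisms are normal, unital and trace preserving. We write $E_\cN$
for the trace preserving conditional expectation onto $\cN$, and
$\vN(\dots)$ for a generated von Neumann algebra. A \emph{symmetry} is
a selfadjoint unitary. We will often use that two families of bounded
operators with the same joint $*$-moments generate isomorphic von
Neumann algebras.

Let $\cI$ be the set of bounded intervals $[s,t)$ with $s<t$. Let $\HH$
be the real Hilbert space $L^2(\RR)$ and $O(\HH)$ its orthogonal group.
For $I\in\cI$ we put $\HH_I:=L^2(I)\subset\HH$.
\end{notation}

\begin{definition}
1) A \emph{continuous Bernoulli system} consists of a von Neumann
algebra $\cA$ and subalgebras $(\cA_I)_{I\in\cI}$ which generate $\cA$,
increase with $I$, and are \emph{independent} in the sense that
$$\ff(ab)=\ff(a)\ff(b)\qquad(a\in\cA_I,\ b\in\cA_J,\ I\cap
J=\emptyset).$$
It is a \emph{continuous Bernoulli shift}, or \emph{noise}, if it is
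equipped with a pointwise $\|\cdot\|_2$-continuous group of
automorphisms $(S_t)_{t\in\RR}$ such that $S_t(\cA_I)=\cA_{I+t}$.

2) A noise $\cZ$ is a \emph{subnoise} of a noise $\cA$ if there is an
embedding $\cZ\subset\cA$ which intertwines the shifts and satisfies
$$\cZ_I\subset\cA_I,\qquad E_\cZ(\cA_I)\subset\cZ_I\qquad(I\in\cI).$$
\end{definition}

For a subnoise we have $\cZ_I=\cZ\cap\cA_I$. A subnoise of a subnoise
is again a subnoise.

\begin{definition}
A \emph{$d$-dimensional Brownian motion} is a tuple
$U=(U^1,\dots,U^d)$ of linear maps from $\HH$ to the selfadjoint part
of a von Neumann algebra, with the following properties:
\begin{enumerate}
\item[(i)] $\ff(U^k(f))=0$, $\ff(U^k(f)^2)=\|f\|^2$ and
$\|U^k(f)\|\leq C\|f\|$, for some constant $C$;
\item[(ii)] the algebras $\vN(U^k(f)\mid f\in\HH_I,\ 1\le k\le d)$ form
a noise, with shift $S_t(U^k(f))=U^k(f(\cdot-t))$.
\end{enumerate}
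We call this noise the \emph{white noise of $U$}. We say that $U$ is
\emph{even} if its joint moments do not change when any one $U^k$ is
replaced by $-U^k$. It is \emph{rotatable} if they do not change when
all $U^k(f)$ are replaced by $U^k(Of)$, for $O\in O(\HH)$. A
one-dimensional rotatable Brownian motion is called a \emph{generalized
Brownian motion}.
\end{definition}

\begin{remarks}
1) If $B$ is a one-dimensional Brownian motion, then the increments
$B_I:=B(\chi_I)$ form a selfadjoint normalized stationary flow in the
sense of \cite{KS}, and they generate the filtration. Boundedness is
part of our definition. Thus $\|B_I\|\leq C|I|^{1/2}$, and the process
is continuous even in the operator norm.

2) By the first fundamental theorem of invariant theory for the
orthogonal groups, $B$ is rotatable if and only if there is a scalar
function $\ct$ on pair partitions such that
$$\ff(B(f_1)\cdots B(f_n))=\sum_{\pi}\ct(\pi)\prod_{\{i,j\}\in\pi}\la
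f_i,f_j\ra,$$
where $\pi$ runs over the pair partitions of $\{1,\dots,n\}$. This
$\ct$ is positive definite \cite[Section 4]{GM}, and it is
multiplicative because the increments are independent. So our processes
are bounded tracial instances of the generalized Brownian motions of
\cite{BSp2,GM,KS}.
\end{remarks}

We will use the following result from \cite{Sp2,Shl}. Let $\eta_{ij}$
be normal maps on $\cP$ such that $a\mapsto(\eta_{ij}(a))_{i,j}$ is
completely positive for every finite set of indices, and such that
$\ff(\eta_{ij}(a)b)=\ff(a\eta_{ji}(b))$. Then there is a tracial von
Neumann algebra, generated by $\cP$ and selfadjoint operators $Y_i$, in
which
\begin{equation}\label{eq:wick}
E_\cP(a_0Y_{i(1)}a_1\cdots Y_{i(n)}a_n)=\sum_\pi\eta_\pi
\qquad(a_0,\dots,a_n\in\cP).
\end{equation}
Here $\pi$ runs over the non-crossing pair partitions of
$\{1,\dots,n\}$. The term $\eta_\pi\in\cP$ is obtained from the word on
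the left by repeatedly replacing an innermost pair $Y_iaY_j$ of $\pi$
with $\eta_{ij}(a)$. One calls $(Y_i)$ the \emph{$\cP$-valued
semicircular system} with covariance $(\eta_{ij})$.

For $\cP=\CC$ and covariance $\la f,g\ra$ this is the free Brownian
motion. We denote it by $X$, and its white noise by
$(\Gamma,(\Gamma_I)_{I\in\cI})$.

\section{Two constructions of Brownian motions}

Both embedding theorems will be proved in two steps. We first encode
the given object in a Brownian motion with finitely many components,
and then merge these components into one. This section provides the
tools for both steps.

\subsection{Adjoining Brownian motions to a noise}

Let $\cP$ be a noise. By a \emph{local Markov map} we mean a normal
unital completely positive map $\eta:\cP\to\cP$ such that
$$\ff(\eta(a)b)=\ff(a\eta(b))\quad(a,b\in\cP),\qquad
\eta(\cP_I)\subset\cP_I\quad\text{whenever $0\in I$}.$$
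For such a map we put
$$\eta_t:=S_t\circ\eta\circ S_{-t},\qquad
\eta_{f,g}(a):=\int f(t)g(t)\eta_t(a)\,dt\qquad(f,g\in\HH).$$
The function $t\mapsto\eta_t(a)$ is $\|\cdot\|_2$-continuous. The map
$\eta_{f,g}$ is bounded by $\int|fg|$, both in the operator norm and in
$\|\cdot\|_2$, and so it is normal.

\begin{lemma}\label{lem:adjoin}
Let $\eta^1,\dots,\eta^m$ be local Markov maps on a noise $\cP$. Let
$\cM$ be generated by $\cP$ and the $\cP$-valued semicircular system
$(Y^k(f))$ with
$$E_\cP(Y^k(f)\,a\,Y^l(g))=\delta_{kl}\,\eta^k_{f,g}(a).$$
Then $Y^k(f)$ is linear in $f$ and has a semicircular distribution of
variance $\|f\|^2$. Furthermore, the following statements hold.

1) Let $\alpha$ be an automorphism of $\cP$ and let $O\in O(\HH)$, with
$\alpha\circ\eta^k_{f,g}=\eta^k_{Of,Og}\circ\alpha$ for all $k,f,g$.
Then, for any signs $\kappa_k$, $\alpha$ extends to an automorphism of
$\cM$ with $Y^k(f)\mapsto\kappa_kY^k(Of)$.

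2) The algebras $\cM_I:=\vN(\cP_I,\,Y^k(f)\mid f\in\HH_I,\ 1\le k\le
m)$ form a noise which contains $\cP$ as a subnoise.

3) For $t\in I$ there are unit vectors $e_n\in\HH_I$ such that
$$Y^k(e_n)\,a\,Y^k(e_n)\to\eta^k_t(a)\quad\text{weakly, for all
$a\in\cP$}.$$
\end{lemma}

\begin{proof}
The covariance is an integral of completely positive maps and has the
required symmetry, so the system exists. Linearity in $f$ follows by
computing $\|\cdot\|_2$-norms. Since $\eta^k(1)=1$, formula
\eqref{eq:wick} gives the semicircular distribution. It also gives 1).

2) We extend the shift by 1), taking for $O$ the translations.
Continuity of the shift can be checked on the generators. For
$f,g\in\HH_I$ we have $\eta^k_{f,g}(\cP_I)\subset\cP_I$, and hence
$E_\cP(\cM_I)\subset\cP_I$ by \eqref{eq:wick}. Let $a$ and $b$ be
monomials in the generators of $\cM_I$ and $\cM_J$, respectively, where
$I\cap J=\emptyset$. A pair partition which connects $a$ with $b$
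contributes zero to $E_\cP(ab)$. Thus $E_\cP(ab)=E_\cP(a)E_\cP(b)$, and
the independence of $\cP_I$ and $\cP_J$ yields $\ff(ab)=\ff(a)\ff(b)$.

3) Take $e_n=\sqrt n\,\chi_{[t,t+1/n)}$ for large $n$. The sequence in
question is bounded, so it suffices to test it against a monomial $b$.
In $\ff(Y^k(e_n)aY^k(e_n)b)$, the partitions which pair the two
displayed factors $Y^k(e_n)$ add up to $\ff(\eta^k_{e_n,e_n}(a)b)$.
This converges to $\ff(\eta^k_t(a)b)$. Every other term is bounded by a
constant times $\int|e_ng|$, for some $g$ which occurs in $b$, and
tends to zero.
\end{proof}

\subsection{Merging the components}

It is a classical observation that matrices over an operator algebra
need fewer generators than the algebra itself. We need a version of
this which respects the filtration and the action of $O(\HH)$. The
matrices will be provided by fermions, and the given components will
appear as a small perturbation.

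\begin{proposition}\label{prop:merge}
Let $U$ be an even $d$-dimensional Brownian motion with white noise
$\cM$. Then $\cM$ is a subnoise of the white noise of a one-dimensional
Brownian motion $B$, in such a way that
$$U^1(e_1),\dots,U^d(e_1)\in C^*(1,B(e_1),B(e_2))$$
for all orthonormal $e_1,e_2\in\HH$. If $U$ is rotatable, then so is
$B$.
\end{proposition}

\begin{proof}
\emph{The noise.} Let $\cC$ be the tracial Clifford von Neumann algebra
over $\HH\oplus\RR$. It is generated by selfadjoint operators
$\gamma(f)$, $f\in\HH$, with
$$\gamma(f)\gamma(g)+\gamma(g)\gamma(f)=2\la f,g\ra,$$
and by a symmetry $\zeta$ which anticommutes with all $\gamma(f)$. The
$\gamma(f)$ form the fermionic Brownian motion, which is rotatable. In
$\cM\otimes\cC^{\otimes 2d}$, denote the generators of the $2d$ copies
of $\cC$ by $\gamma_k(f),\zeta_k$ and $\gamma'_k(f),\zeta'_k$, for
$k=1,\dots,d$. Put
$$\tilde U^k(f):=U^k(f)\,\zeta_k\zeta'_k.$$
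This selfadjoint operator anticommutes with all $\gamma_k(g)$ and
$\gamma'_k(g)$. It commutes with $\gamma_l(g)$ and $\gamma'_l(g)$ for
$l\neq k$.

Let $m$ be a monomial in the $U^k(f)$, let $\tilde m$ be the same
monomial in the $\tilde U^k(f)$, and let $c$ be a monomial in the
$\gamma_k(f),\gamma'_k(f)$. Then
\begin{equation}\label{eq:product}
\ff(\tilde mc)=\ff(m)\ff(c).
\end{equation}
Indeed, if every index $k$ occurs in $m$ an even number of times, then
$\tilde m=m$. Otherwise both sides vanish, because $U$ is even.

Let $\cA_I$ be generated by all $\tilde U^k(f),\gamma_k(f),\gamma'_k(f)$
with $f\in\HH_I$. Every monomial in these generators has the form
$\pm\tilde mc$. For two such monomials belonging to disjoint intervals,
\eqref{eq:product} gives
$$\ff(\tilde m_1c_1\,c_2\tilde m_2)=\ff(m_2m_1)\ff(c_1c_2)
=\ff(\tilde m_1c_1)\ff(c_2\tilde m_2).$$
By \eqref{eq:product}, the joint moments of the generators are also
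invariant under translations, and under $O(\HH)$ if $U$ is rotatable.
So the $\cA_I$ form a noise $\cA$. Moreover, $m\mapsto\tilde m$ extends
to an embedding of $\cM$, and the conditional expectation onto its
image sends $\tilde mc$ to $\ff(c)\tilde m$. Thus $\cM$ is a subnoise
of $\cA$. From now on we write $U^k$ for $\tilde U^k$.

Put $a_k:=2\cdot4^k$, $b_k:=4^k$ and, for $0<\ee\le1$,
$$B^\ee(f):=\sum_{k=1}^d\bigl(a_k\gamma_k(f)+b_k\gamma'_k(f)+\ee
U^k(f)\bigr).$$
The summands are centred and mutually orthogonal. Given orthonormal
$e_1,e_2$, let $\xi$ be the tuple of the $6d$ operators
\begin{align*}
x_k&:=\gamma_k(e_1),&x'_k&:=\gamma'_k(e_1),&u_k&:=U^k(e_1),\\
y_k&:=\gamma_k(e_2),&y'_k&:=\gamma'_k(e_2),&w_k&:=U^k(e_2).
\end{align*}
We will find $\ee$, independent of $e_1,e_2$, such that all entries of
$\xi$ belong to
$$\cB:=C^*(1,B^\ee(e_1),B^\ee(e_2)).$$
Every unit vector of $\HH_I$ is part of an orthonormal pair in $\HH_I$.
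So $B^\ee$ then generates the filtration $(\cA_I)$, and we can take for
$B$ its normalization.

\emph{Approximate recovery.} By $O(\ee^j)$ we denote an expression
$\ee^jR_\ee(\xi)$, where $R_\ee$ is a non-commutative polynomial whose
coefficients are polynomials in $\ee$ depending only on $d$.

The numbers $\sum_l(\pm a_l\pm b_l)$ are pairwise distinct. Choose
polynomials $g_k$ and $g'_k$ whose value at each such number is the
sign in front of $a_k$ and of $b_k$, respectively. The $x_l,x'_l$ are
commuting symmetries. Hence $G:=\sum_l(a_lx_l+b_lx'_l)$ satisfies
$g_k(G)=x_k$ and $g'_k(G)=x'_k$. We have
$$B^\ee(e_1)=G+\ee\sum_lu_l,\qquad u_lG=G_lu_l,\qquad
G_l:=G-2(a_lx_l+b_lx'_l).$$
Here $G_l$ commutes with $G$, and $G-G_l$ is invertible. Therefore the
coefficient of $\ee$ in $g_k(B^\ee(e_1))$ is
$$\sum_l\bigl(g_k(G)-g_k(G_l)\bigr)(G-G_l)^{-1}u_l
=x_k(a_kx_k+b_kx'_k)^{-1}u_k,$$
where we used that $g_k(G_l)$ equals $x_k$ for $l\ne k$ and $-x_k$ for
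$l=k$. The same calculation applies to $e_2$. Fixing $k$ and dropping
it from the notation, we obtain the following elements of $\cB$:
\begin{align*}
\hat x&:=g(B^\ee(e_1))=x+\frac{\ee}{a^2-b^2}(a-bxx')u+O(\ee^2),\\
\hat y&:=g(B^\ee(e_2))=y+\frac{\ee}{a^2-b^2}(a-byy')w+O(\ee^2),\\
\hat x'&:=g'(B^\ee(e_1))=x'+O(\ee),\\
\hat y'&:=g'(B^\ee(e_2))=y'+O(\ee).
\end{align*}
Now $xy=-yx$ and $x'y'=-y'x'$, the symmetries $x,y$ commute with
$x',y'$, and $u,w$ anticommute with all four. This gives
$$\hat x\hat y+\hat y\hat x=\frac{2b\ee}{a^2-b^2}\,xy\,h+O(\ee^2),
\qquad h:=x'u-y'w,$$
and also $x'h-hx'=2u$ and $hy'-y'h=2w$. Thus $\cB$ contains
\begin{align*}
\hat h&:=\frac{a^2-b^2}{2b\ee}\,\hat y\hat x\,(\hat x\hat y+\hat y\hat
x)=h+O(\ee),\\
\hat u&:=\tfrac12(\hat x'\hat h-\hat h\hat x')=u+O(\ee),\\
\hat w&:=\tfrac12(\hat h\hat y'-\hat y'\hat h)=w+O(\ee).
\end{align*}

\emph{Exact recovery.} We have found a tuple $R_\ee$ of polynomials
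such that
$$\hat\xi:=\xi+\ee R_\ee(\xi)\in\cB^{6d}.$$
Equip $\cA^{6d}$ with the maximum of the operator norms. On the closed
ball of radius $1$ around $\xi$, the map $R_\ee$ has norm and Lipschitz
constant at most $L$, where $L$ depends only on $d$ and on the bound
$C$ for $U$. Choose $\ee$ with $\ee L<1$. Then
$$T\mapsto\hat\xi-\ee R_\ee(T)$$
is a strict contraction of this ball, with fixed point $\xi$. The ball
contains $\hat\xi$, so the iterates of $\hat\xi$ converge in norm to
$\xi$. All these iterates lie in $\cB^{6d}$, and hence
$\xi\in\cB^{6d}$.
\end{proof}

\section{Von Neumann algebras of generalized Brownian motions}

We want to put a given algebra $\cN$ into the white noise of a
generalized Brownian motion. Because of independence, the rotations can
fix only the scalars, so $\cN$ cannot appear as an algebra of
coefficients. Instead we enclose its elements between two semicircular
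operators. Such products $sns$ are free compound Poisson variables
\cite{NS}; their von Neumann algebras are studied in \cite{Yan}.

\begin{notation}
Let $\cD$ be generated by $\cN$ and the $\cN$-valued semicircular
system $s_1(f),s_2(f)$, $f\in\HH$, with
$$E_\cN(s_i(f)\,n\,s_j(g))=\delta_{ij}\la f,g\ra\ff(n)1.$$
We put
\begin{align*}
\cQ&:=\vN(s_j(f)\,n\,s_j(g)\mid j=1,2,\ n\in\cN,\
f,g\in\HH)\subset\cD,\\
\Gamma^+&:=\vN(X(f)X(g)\mid f,g\in\HH)\subset\Gamma.
\end{align*}
\end{notation}

The next lemma provides many copies of $\Gamma^+$ in $\cQ$. Its proof
uses shaded diagrams, as in \cite{GJS}.

\begin{lemma}\label{lem:poisson}
1) We have $E_\cN(\cQ)=\CC1$.

2) If $p_1,p_2\in\cN$ are projections with $\ff(p_1)+\ff(p_2)=1$, then
there is an embedding $\iota:\Gamma^+\to\cQ$ with
$$\iota(X(f)X(g))=s_1(f)p_1s_1(g)+s_2(f)p_2s_2(g).$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:wick} to a product of generators $s_j(f)ns_j(g)$. Draw
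a non-crossing pair partition of its semicircular letters by arcs in
the upper half plane. Call a gap between two letters \emph{shaded} if
an odd number of letters precedes it. These are the gaps in which the
elements of $\cN$ sit. All gaps along one region of the diagram have
the same parity, so we can speak of shaded regions. The unbounded
region is not shaded. The contribution of the partition is therefore a
scalar. It has one factor $\delta_{ij}\la f,g\ra$ for each arc and, for
each shaded region, the trace of the product of the elements of $\cN$
along it. This proves 1).

For 2), expand a product of operators $\sum_js_j(f)p_js_j(g)$. Each
shaded gap then carries an index $j$, shared by its two adjacent
letters. The factors $\delta_{ij}$ say exactly that $j$ is constant
along the boundary of each shaded region. After summation, each such
region contributes $\ff(p_1)+\ff(p_2)=1$. So these operators have the
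same joint moments as the $X(f)X(g)$. In both families the adjoint
exchanges $f$ and $g$, and the assertion follows.
\end{proof}

For $O\in O(\HH)$, let $\alpha_O$ be the automorphism of
$\Gamma\otimes\cD$ which fixes $\cN$ and sends $X(f)$ to $X(Of)$ and
$s_j(f)$ to $s_j(Of)$. It preserves $\Gamma^+$ and $\cQ$, and it
commutes with the embeddings $\iota$.

\begin{lemma}\label{lem:base}
Put $\cP:=\Gamma\otimes\cQ$ and
$$\cP_I:=\{a\in\cP\mid\alpha_O(a)=a\text{ for all $O$ which fix $\HH_I$
pointwise}\}.$$
Then $\cP$ is a noise, with the shift induced by the translations of
$\HH$.
\end{lemma}

\begin{proof}
The algebra $\cP_I$ contains $X(f)$ and $s_j(f)ns_j(g)$ for
$f,g\in\HH_I$. So only independence needs an argument. The Fock space
descriptions
$$L^2(\Gamma)=\bigoplus_{m\ge0}\HH_\CC^{\otimes m},\qquad
L^2(\cD)=\bigoplus_{m\ge0}L^2(\cN)\otimes\bigl(\HH_\CC\otimes\CC^2
\otimes L^2(\cN)\bigr)^{\otimes m}$$
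give a decomposition
$L^2(\Gamma\otimes\cD)=\bigoplus_mW_m\otimes\HH_\CC^{\otimes m}$. Here
$W_0=L^2(\cN)$, and $\alpha_O$ acts as $1\otimes O^{\otimes m}$.

Let $O$ be the identity on $\HH_I$ and a bilateral shift on an
orthonormal basis of $\HH_I^\perp$. Its powers converge weakly to the
projection onto $\HH_I$. Hence the components of any $a\in\cP_I$ lie in
$W_m\otimes(\HH_I)_\CC^{\otimes m}$. If $b\in\cP_J$ and $I\cap
J=\emptyset$, then only $m=0$ contributes to $\ff(ab)$. By Lemma
\ref{lem:poisson} we get
$$\ff(ab)=\ff(E_\cN(a)E_\cN(b))=\ff(a)\ff(b).\qedhere$$
\end{proof}

It remains to reach $\cQ$ from the Brownian motion $X$. For this we
conjugate $\Gamma^+$ onto its copies in $\cQ$. This is the idea of an
HNN extension \cite{HNN,Ued}, except that our stable letters will
themselves be Brownian motions.

\begin{theorem}\label{thm:algebras}
For every tracial von Neumann algebra $\cN$ with separable predual
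there is a generalized Brownian motion $B$ such that $\cN$ embeds into
$$\vN(B_{[0,1)},B_{[1,2)}).$$
\end{theorem}

By rotatability, the same then holds for the increments over any two
disjoint intervals. The number two is optimal, since one increment
generates a commutative algebra.

\begin{proof}
We first enlarge $\cN$, by the wreath product trick of \cite{NN}, so
that it is generated by four symmetries $v_1,\dots,v_4$ of trace zero.
Let $n_1,n_2,\dots$ be selfadjoint generators of $\cN$. In the crossed
product $\cN^{\otimes\ZZ}\rtimes\ZZ$, place $n_i$ in the $i$-th tensor
factor. These elements commute, so the algebra which they generate is
generated by one unitary $u_1$. If $u_2$ implements the shift, then
$\vN(u_1,u_2)$ contains a copy of $\cN$. With $u_0:=1$, the algebra
$M_2(\vN(u_1,u_2))$ is generated by the symmetries
$$\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&u_i^*\\u_i&0\end{pmatrix}\quad(i=0,1,2),$$
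and we replace $\cN$ by it.

Put $q_i:=(1+v_i)/2$. The nine pairs of projections
\begin{equation}\label{eq:pairs}
(1,0),\qquad(q_i,q_i),\qquad(1-q_i,q_i)\qquad(i=1,\dots,4)
\end{equation}
give, by Lemma \ref{lem:poisson}, embeddings
$\iota_1,\dots,\iota_9:\Gamma^+\to\cQ$. In the noise $\cP$ of Lemma
\ref{lem:base}, consider the subalgebras
$\cP^k:=\Gamma^+\otimes\iota_k(\Gamma^+)$ and their involutive
automorphisms
$$\sigma_k(a\otimes\iota_k(b)):=b\otimes\iota_k(a).$$
The maps $\eta^k:=\sigma_k\circ E_{\cP^k}$ are normal, unital,
completely positive and symmetric with respect to $\ff$. They commute
with every $\alpha_O$. Hence they preserve every $\cP_I$, so they are
local Markov maps, and $\eta^k_{f,g}=\la f,g\ra\eta^k$.

Let $Y^1,\dots,Y^9$ be given by Lemma \ref{lem:adjoin}. By part 2) of
that lemma,
$$U:=(X,Y^1,\dots,Y^9)$$
is a Brownian motion. By part 1), it is rotatable and invariant under
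sign changes of the $Y^k$. Let $\beta$ be the automorphism of $\cP$
which sends $X(f)$ to $-X(f)$ and fixes $\cQ$. It fixes $\cP^k$
pointwise, so $\beta\circ\eta^k=\eta^k=\eta^k\circ\beta$. Thus part 1)
applies to $\beta$ as well, and $U$ is even.

Let $e\in\HH$ be a unit vector. We claim that $\cN$ embeds into
$$\cB:=\vN(X(e),Y^1(e),\dots,Y^9(e)).$$
For $Y:=Y^k(e)$ and $a\in\cP^k$ we have
$$\|Ya-\sigma_k(a)Y\|_2^2=2\|a\|_2^2-2\operatorname{Re}
\ff\bigl(a^*\eta^k(\sigma_k(a))\bigr)=0.$$
So $Ya=\sigma_k(a)Y$, and consequently $Y^2$ commutes with $\cP^k$. A
semicircular operator has trivial kernel. Hence the sign $r$ of $Y$ is
a symmetry, and $rar=\sigma_k(a)$. Taking $a=X(e)^2$, we see that
$\iota_k(X(e)^2)\in\cB$ for all $k$.

Put $s:=s_1(e)$. The first pair in \eqref{eq:pairs} gives $s^2\in\cB$.
The difference of the other two gives $sv_is\in\cB$. Write $s=\rho|s|$
with a symmetry $\rho\in\cD$. Then
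$$(|s|+\delta)^{-1}sv_is\,(|s|+\delta)^{-1}\to\rho v_i\rho$$
strongly as $\delta\to0$. Therefore $\rho\cN\rho\subset\cB$, which
proves the claim.

Finally, apply Proposition \ref{prop:merge} to $U$, with
$e_1=\chi_{[0,1)}$ and $e_2=\chi_{[1,2)}$.
\end{proof}

A tracial von Neumann algebra is \emph{Connes embeddable} if it embeds
into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor. By
\cite{JNVWY} there is one with separable predual which is not; by
\cite{ALT} one can even take a group von Neumann algebra.

\begin{corollary}\label{cor:matrices}
There is a generalized Brownian motion $B$ such that
$\vN(B_{[0,1)},B_{[1,2)})$ is not Connes embeddable. For this $B$ there
is no sequence of pairs $(G_n,G'_n)$ of selfadjoint random matrices,
with finite moments of all orders, such that
$$\lim_{n\to\infty}\mathbb{E}\operatorname{tr}p(G_n,G'_n)
=\ff\bigl(p(B_{[0,1)},B_{[1,2)})\bigr)$$
for all non-commutative polynomials $p$. Here $\operatorname{tr}$
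denotes the normalized trace.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:algebras} to an algebra $\cN$ which is not
Connes embeddable. Suppose that random matrices as above exist. Choose
$R>\|B_{[0,1)}\|$ and put $h(x):=\max(-R,\min(x,R))$. For $2m\geq j$ we
have $|x-h(x)|^j\leq R^j(x/R)^{2m}$, and so
$$\limsup_n\mathbb{E}\operatorname{tr}|G_n-h(G_n)|^j\leq
R^j\bigl(\|B_{[0,1)}\|/R\bigr)^{2m}.$$
The right hand side tends to zero as $m\to\infty$, and the same holds
for $G'_n$. By H\"older's inequality, the uniformly bounded pairs
$(h(G_n),h(G'_n))$ have the same limiting moments. They define an
embedding of $\vN(B_{[0,1)},B_{[1,2)})$ into a tracial ultraproduct of
hyperfinite algebras. This algebra would thus be Connes embeddable,
which is a contradiction.
\end{proof}

\begin{remarks}
1) The pair $(B_{[0,1)},B_{[1,2)})$ is a central limit in the usual
sense. For every $n$ it has the same distribution as
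$n^{-1/2}\sum_{i=1}^n(B_{[2i,2i+1)},B_{[2i+1,2i+2)})$, where the
summands are bounded, exchangeable and independent.

2) In the same way, no property which passes to subalgebras can hold
for the algebras of all generalized Brownian motions, unless it holds
for all tracial von Neumann algebras with separable predual. This
applies to the Haagerup property and to weak amenability.

3) Our construction does not decide whether the particular Yang--Baxter
deformations of \cite{BSp3} are always Connes embeddable.
\end{remarks}

\section{Subnoises of white noises}

In the commutative theory, the noises generated by L\'evy processes are
sharply separated from the black noises, which have no non-trivial
additive flows \cite{Tsi}. We now show that a non-commutative Brownian
motion can carry either kind inside its filtration. Only the following
condition is needed.

\begin{definition}
A noise $\cZ$ is \emph{continuous from inside} if, for all $a<b$,
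$$\cZ_{[a,b)}=\bigvee\{\cZ_{[s,t)}\mid a<s<t<b\}.$$
\end{definition}

This holds whenever $\cZ_{[a,b)}=\cZ_{[a,c)}\vee\cZ_{[c,b)}$ for all
$a<c<b$. Indeed, one can shift the first algebra slightly to the right
and the second slightly to the left, and use the continuity of the
shift. In particular, it holds for all noises in the sense of
\cite{TV,Tsi}.

We will store the noise in the way two Brownian motions $X$ and $Y$
cross each other. Formally, for $u<t$, the product
$dY_t\,dX_u\,dY_t\,dX_u$ will be $du\,dt$ times an element of
$\cZ_{[u,t)}$. In the example at the end of \cite{KS}, the
corresponding coefficient is a scalar $q(t-u)$.

\begin{theorem}\label{thm:noises}
A noise $\cZ$ is a subnoise of the white noise of a one-dimensional
Brownian motion if and only if it is continuous from inside.
\end{theorem}

\begin{proof}
The white noise of a Brownian motion is continuous from inside, because
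$B(f)$ is norm continuous in $f$. By applying $E_\cZ$ we see that this
property passes to subnoises.

Conversely, let $\cZ$ be continuous from inside. Choose rational
numbers $r_k>0$ and symmetries $v_k\in\cZ_{[0,r_k)}$, for
$k=1,2,\dots$, such that for each rational $r>0$ the $v_k$ with $r_k=r$
generate $\cZ_{[0,r)}$. Choose disjoint Borel sets
$L_k\subset(r_k,\infty)$ such that $L_k\cap(r_k,r_k+1/n)$ has positive
measure for all $k,n$. (Enumerate the pairs $(k,n)$. In
$(r_k,r_k+1/n)$ choose a compact nowhere dense set of positive measure
which misses the finitely many sets chosen before, and take the union
over $n$.) Put
$$v(u):=\begin{cases}S_u(v_k),&\text{if $-u\in L_k$},\\
1,&\text{if $-u\notin\bigcup_kL_k$}.\end{cases}$$
In the first case $v(u)\in\cZ_{[u,0)}$. So $v(u)\in\cZ_I$ whenever $I$
contains both $u$ and $0$.

Consider the noise $\cP:=\cZ\otimes\Gamma$, with
$\cP_I:=\cZ_I\otimes\Gamma_I$. It contains $\cZ$ as a subnoise and acts
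on
$$L^2(\cP)=\bigoplus_{m\geq0}L^2(\RR^m;L^2(\cZ)).$$
For $f\in\HH$ and a measurable function $z$ with values in the
selfadjoint part of the unit ball of $\cZ$, define
\begin{gather*}
(\ell(zf)\xi)(u_0,\dots,u_m):=f(u_0)z(u_0)\xi(u_1,\dots,u_m),\\
X(zf):=\ell(zf)+\ell(zf)^*.
\end{gather*}
Then $\|X(zf)\|\leq2\|f\|$, and for constant $z$ this operator is
$z\otimes X(f)$. Approximating $z$ by simple functions, we see that
$X(zf)\in\cP$. Moreover, $X(zf)\in\cP_I$ if $f\in\HH_I$ and
$z(I)\subset\cZ_I$.

The unitary operator
$$(V\xi)(u_1,\dots,u_m):=v(u_1)\cdots v(u_m)\,\xi(u_1,\dots,u_m)$$
fixes the vector $1$ and satisfies $VX(f)V^*=X(vf)$. Hence
$\sigma(x):=VxV^*$ defines an embedding $\sigma:\Gamma\to\cP$, and
$\sigma(\Gamma_I)\subset\cP_I$ if $0\in I$. Its adjoint
$\sigma^*=\sigma^{-1}\circ E_{\sigma(\Gamma)}:\cP\to\Gamma$ is given on
$L^2(\cP)$ by
$$(\sigma^*\xi)(u_1,\dots,u_m)=\ff\bigl(v(u_m)\cdots
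v(u_1)\,\xi(u_1,\dots,u_m)\bigr).$$
It does not enlarge supports, so $\sigma^*(\cP_I)\subset\Gamma_I$ for
all $I$. Therefore
$$\eta:=\tfrac12(\sigma\circ E_\Gamma+\sigma^*)$$
is a local Markov map on $\cP$. If $f$ vanishes outside $t-L_k$, these
formulas give
\begin{equation}\label{eq:cross}
\eta_t(X(f))=X(z_kf),\qquad
z_k(u):=\tfrac12\bigl(S_u(v_k)+\ff(v_k)\bigr).
\end{equation}

Let $Y$ and $\cM$ be given by Lemma \ref{lem:adjoin}. Then $\cZ$ is a
subnoise of $\cM$, and $(X,Y)$ is a two-dimensional Brownian motion.
The automorphism of $\cP$ which fixes $\cZ$ and changes the sign of $X$
acts as $(-1)^m$ on the $m$-th summand of $L^2(\cP)$. So it commutes
with all $\eta_t$, and $(X,Y)$ is even.

We claim that $\cM$ is the white noise of $(X,Y)$. For $I=[a,b)$ put
$$\cB_I:=\vN(X(f),Y(f)\mid f\in\HH_I).$$
We have to show that $\cZ_I\subset\cB_I$. Fix $k$ and $u$ with
$a<u<u+r_k<b$, and put $t:=u+r_k\in I$. Let $e_n$ be the normalized
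indicator function of
$$(t-L_k)\cap(u-1/n,u).$$
This set has positive measure, and it is contained in $I$ for large
$n$. By \eqref{eq:cross} and part 3) of Lemma \ref{lem:adjoin}, we have
$X(z_ke_n)\in\cB_I$. The uniformly bounded operators
$X(z_ke_n)X(e_n)\in\cB_I$ correspond to the vectors
$$(z_ke_n)\otimes e_n+\int z_k(s)e_n(s)^2\,ds\ \in L^2(\cP).$$
The first term is bounded and the measure of its support tends to zero,
so it tends weakly to zero. The second term converges to $z_k(u)$. Thus
$S_u(v_k)\in\cB_I$.

It follows that $\cZ_{[u,u+r)}\subset\cB_I$ for all rational $r$ with
$a<u<u+r<b$. Since $\cZ$ is continuous from inside, this proves the
claim. Proposition \ref{prop:merge}, applied to $(X,Y)$, completes the
proof.
\end{proof}

\begin{corollary}
Every noise in the sense of Tsirelson and Vershik, in particular every
black noise and the noise of every classical L\'evy process, is a
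subnoise of the white noise of a single bounded non-commutative
Brownian motion.
\end{corollary}

In Theorem \ref{thm:noises} one cannot ask for a generalized Brownian
motion. By \cite[Section 3]{KS}, a centred shift covariant flow in the
white noise of such a process lies in the one-particle space and has
the form $v\otimes\chi_I$. By rotatability, its distribution at time
$t$ is then the dilation by $\sqrt t$ of its distribution at time $1$.
This already excludes the compensated Poisson process.

\section{An unclassifiable family of generalized Brownian motions}

We finally return to the isomorphism problem of \cite{KS}. Two
continuous Bernoulli systems are \emph{isomorphic} if there is a trace
preserving isomorphism which matches their local algebras for every
$I\in\cI$. For generalized Brownian motions with a one-dimensional
one-particle multiplicity space, the distribution of $B_{[0,1)}$ is an
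invariant \cite[Section 3]{KS}. The following example shows that no
invariant of this kind can be complete for the whole class.

Let $\mu$ be a probability measure on $[\frac14,\frac12]$. Let
$\HH_\mu$ be the real Hilbert space $L^2(\mu)\otimes\HH$, and let $D$
be multiplication by the variable $x$ of $L^2(\mu)$. The operator
$T(h\otimes g):=Dg\otimes Dh$ is the flip multiplied by the real
symmetric kernel $xy$. It satisfies the braid relation, and
$\|T\|\le\frac14$. The construction of \cite{BSp3} gives bounded
selfadjoint field operators $s(h)$, $h\in\HH_\mu$, on a deformed Fock
space. On each level the inner product is equivalent to the usual one.
The vacuum is a faithful trace, with
\begin{equation}\label{eq:example}
\ff(s(h_1)\cdots s(h_n))=\sum_\pi\prod_{\{i,j\}\in\pi}\la
D^{c(i,j)}h_i,h_j\ra,
\end{equation}
where $c(i,j)$ is the number of pairs of $\pi$ which cross $\{i,j\}$.
Thus $B^\mu(f):=s(1\otimes f)$ is a generalized Brownian motion, with
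$$\ct_\mu(\pi)=\prod_{\{i,j\}\in\pi}\int x^{c(i,j)}\,d\mu(x).$$

\begin{proposition}
The white noises of $B^\mu$ and $B^\nu$ are isomorphic as continuous
Bernoulli systems if and only if $\mu$ and $\nu$ have the same null
sets.
\end{proposition}

\begin{proof}
If $(e_n)$ is an orthonormal sequence in $\HH_I$, then
\eqref{eq:example} shows that
$$B^\mu(e_n)\,s(h)\,B^\mu(e_n)\to\Bigl(\int x\,d\mu\Bigr)\,s(Dh)$$
weakly. Since the polynomials are dense in $L^2(\mu)$, the local
algebra of $B^\mu$ over $I$ is generated by all $s(h)$ with $h\in
L^2(\mu)\otimes\HH_I$. If $\mu$ and $\nu$ have the same null sets, then
multiplication by $(d\mu/d\nu)^{1/2}$ intertwines the operators $D$,
and so it induces an isomorphism.

Conversely, let an isomorphism be given. We use the argument of
\cite[Section 3]{KS}. For a centred flow, the $m$-th Fock component of
the increment over $I$ is supported, in the time variables, on
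$\bigcup_jI_j^m$ for every partition of $I$ into intervals $I_j$. So it
vanishes unless $m=1$. Apply this to the images of the flows $I\mapsto
s(v\otimes\chi_I)$, and likewise for the inverse isomorphism. We find
that $s(h)$ is mapped to $s(Wh)$, for a surjective isometry
$W:\HH_\mu\to\HH_\nu$ which respects the time intervals.

If $h$ and $g$ are supported over disjoint intervals, then
$$\ff(s(h)s(g)s(h)s(g))=\la Dh,h\ra\la Dg,g\ra.$$
For non-zero $h$, put $\lambda(h):=\la DWh,Wh\ra/\la Dh,h\ra>0$. Then
$\lambda(h)\lambda(g)=1$ for all such non-zero $h,g$. By using three
disjoint intervals we get $\lambda(h)=1$ whenever $h$ is supported over
a bounded interval. Hence $W^*DW=D$. So the two operators $D$ have the
same spectral type, which means that $\mu$ and $\nu$ have the same null
sets.
\end{proof}

Kechris and Sofronidis \cite{KeSo} proved that mutual absolute
continuity of probability measures on an interval is not
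\emph{classifiable by countable structures}. This means that there is
no Borel assignment of countable structures, such as graphs or groups,
whose isomorphism classes form a complete invariant. Since
$\mu\mapsto\ct_\mu$ is continuous, we obtain the following.

\begin{corollary}
Isomorphism of the continuous Bernoulli systems of generalized Brownian
motions, as a relation on the functions $\ct$, is not classifiable by
countable structures. In particular, no sequence of numerical
invariants which are Borel functions of $\ct$ is complete.
\end{corollary}

\end{document}
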